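# Counting Local Optima: The Price of Group Deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A team of $n$ members makes binary choices, and its payoff is a sum of terms that each involve at most $d$ members. A profile is $k$-optimal if every change by at most $k$ members strictly lowers the payoff. For all fixed $k\ge2$ and $d\ge2$, we show that the largest possible number of $k$-optimal profiles is of order $2^n/n^{\lfloor k/2\rfloor+1/2}$. This improves the sphere-packing bound by a factor of order $\sqrt n$, and pairwise interactions already attain it. The upper bound extends to well-separated strict equilibria of games, and it yields a nonlinear version of the Erdős–Moser and Halász inequalities.

## 1. Introduction

A team that improves its plan through small changes can get stuck at a local optimum. Allowing several members to change together removes some of these traps. A basic question about any such search rule is how many traps can remain.

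When choices are binary, interactions are pairwise, and one member moves at a time, the answer is known. Spink (2013), proving a conjecture of Holzman, showed that a quadratic function of $n$ binary variables has at most $\binom{n}{\lfloor n/2\rfloor}$ strict local maxima. Hastings (2016) raised the question for points that withstand every change of at most $k$ variables, and constructed sparse instances with many such points. For $k\ge2$, the best general upper bound we know of is the sphere-packing bound $O(2^n/n^{\lfloor k/2\rfloor})$, which ignores the form of the payoff. This paper determines the true order of magnitude.

Let $m(n,k,d)$ be the largest number of $k$-optimal profiles for a payoff that is a polynomial of degree at most $d$, with arbitrary real coefficients. Our result is that, for all fixed $k\ge2$ and $d\ge2$,

$$m(n,k,d)=\Theta\!\left(\frac{2^n}{n^{\lfloor k/2\rfloor+1/2}}\right).\tag{1}$$

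Proposition 1 gives the upper bound. Proposition 2 gives a matching lower bound with $d=2$, along with explicit constants for that case.

Two forces limit the count. Distinct $k$-optima are far apart, which costs a factor $n^{\lfloor k/2\rfloor}$. Profiles at which most members are content with their own action are rare, which costs a factor $\sqrt n$. The difficulty is to collect both factors, because a profile next to an optimum may leave many members discontent. We show that when this happens regularly, the incentives of those members must be volatile at typical profiles a few steps from the optimum. Volatile profiles turn out to be just as rare as contented ones.

**Related Literature.** Our paper connects the counting of local optima with anticoncentration. Besides Spink (2013) and Hastings (2016), the closest work on the first topic is Pearce, Maheswaran, and Tambe (2006), who bound the number of $k$-optima by treating them as an error-correcting code. Their approach exploits which members interact. Ours exploits how many interact at once, and allows every group of that size to do so.

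On the second topic, Erdős (1945) bounds the number of binary solutions of one linear equation. Sárközy and Szemerédi (1965), answering a question of Erdős and Moser, obtain $O(2^n/n^{3/2})$ for distinct coefficients. Halász (1977) obtains higher powers of $n$ when the coefficients satisfy no short additive relations. These results concern the special payoff $-(\sum_i a_ix_i-t)^2$. We borrow from Sárközy and Szemerédi the idea of counting perturbed solutions, and our lower bound is the standard example from this literature. Our contribution is the upper bound for arbitrary payoffs of bounded degree.

The proof for $d\ge3$ uses the asymptotic form of a conjecture of Gotsman and Linial (1994), stated as Lemma 2. Kane (2014) proved it up to polylogarithmic factors. As we recall it, those factors were removed by OpenAI (2026). Neither that lemma nor its proof is ours, but we reproduce the argument in full so that nothing rests on the recollection. Our Lemma 4 is in the spirit of Kane's estimates comparing a polynomial with its increments.

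## 2. The Model

There are $n$ members, indexed by $[n]=\{1,\dots,n\}$. A **profile** is a point $x\in X:=\{-1,1\}^n$. We write $x^i$ for $x$ with coordinate $i$ reversed. The **distance** between two profiles is the number of coordinates in which they differ.

The team's payoff is a function $u:X\to\mathbb R$. It has **order** at most $d$ if it is a sum of functions that each depend on at most $d$ coordinates, or equivalently if it is a polynomial of degree at most $d$. Order two covers Ising energies and weighted MAX-2-SAT.

A profile $x$ is **$k$-optimal** if $u(x)>u(y)$ for every $y\ne x$ within distance $k$ of $x$. Our problem is to evaluate

$$m(n,k,d):=\max\big\{\#\{x\in X: x\text{ is $k$-optimal for }u\}\;:\;u\text{ has order at most }d\big\}.$$

Throughout, $n\ge k\ge2$, $d\ge2$, and $h:=\lfloor k/2\rfloor$. The symbols $\mathbb P_X$ and $\mathbb E_X$ refer to the uniform distribution on $X$.

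The restriction on order matters. Without it, $u$ could be the indicator of any code of minimum distance $k+1$. The maximum would then be of order $2^n/n^h$, by the sphere-packing bound and BCH codes (MacWilliams and Sloane, 1977).

## 3. Bounding the Number of Optima

We first replace the optima by a random profile near them. We then identify two rare kinds of profile, and use them to bound the count.

### 3.1 Rewriting the Counting Problem

For each member $j$, write

$$u(x)=x_j\,g_j(x)+r_j(x),$$

where $g_j$ and $r_j$ do not depend on $x_j$. The **incentive** $g_j$ is a polynomial of degree at most $d-1$. Member $j$ strictly prefers her current action exactly when $x_jg_j(x)>0$.

Two $k$-optima within distance $k$ would each be strictly better than the other. This gives the only two properties of $k$-optima that we use.

**Observation 1.** *The set $M$ of $k$-optimal profiles satisfies:*

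1. *$x_jg_j(x)>0$ for all $x\in M$ and $j\in[n]$;*
2. *distinct elements of $M$ are at distance at least $2h+1$.*

Suppose $M$ is nonempty. Let $\mu_t$ be the distribution obtained by drawing $x$ uniformly from $M$ and reversing a uniformly random set of $t$ coordinates.

**Lemma 1.** *If $M$ has property 2 and $h\le t\le n$, then every $z\in X$ satisfies*

$$\mu_t(z)\le\frac{1}{|M|\binom{n-t+h}{h}}.$$

Thus, if $M$ is large, an event that is rare under the uniform distribution remains unlikely at $h$ or slightly more steps from a random optimum.

### 3.2 Sensitivity and Incentives

Let $\operatorname{sgn}(a)=1$ for $a>0$ and $\operatorname{sgn}(a)=-1$ otherwise. For $s:X\to\{-1,1\}$, define

$$\operatorname{Inf}_i(s):=\mathbb P_X[s(x)\ne s(x^i)],\qquad I(s):=\sum_{i}\operatorname{Inf}_i(s).$$

**Lemma 2.** *If $g$ is a polynomial of degree at most $D$, then $I(\operatorname{sgn}g)\le6D\sqrt n$.*

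**Contentment.** Let $s_j:=\operatorname{sgn}g_j$ be member $j$'s best response, with ties resolved in favor of $-1$. Define

$$\Phi(x):=\sum_{j=1}^n x_js_j(x).$$

This is the number of members playing that response minus the number who are not. It equals $n$ on $M$. The next lemma is a standard second-moment calculation.

**Lemma 3.** *If each $s_j:X\to\{-1,1\}$ is independent of $x_j$, then*

$$\mathbb E_X[\Phi^2]\le n+\sum_j I(s_j).$$

By Lemmas 2 and 3, only a fraction $O(1/\sqrt n)$ of profiles have $\Phi\ge n/2$.

**Volatility.** Fix a polynomial $g$. Say that coordinate $i$ is **$\varepsilon$-rough** at $y$ if

$$|g(y^i)-g(y)|>\varepsilon|g(y)|.$$

Say that $y$ is **$(\varepsilon,\delta)$-volatile** for $g$ if at least $\delta n$ coordinates are $\varepsilon$-rough at $y$. Roughness is measured against the value of $g$ at the profile itself, so we need no assumption on the sizes of the coefficients.

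**Lemma 4.** *For all $D\ge1$ and $\varepsilon,\delta\in(0,\frac12]$, there is $C_1=C_1(D,\varepsilon,\delta)$ such that every polynomial $g$ of degree at most $D$ satisfies*

$$\mathbb P_X[\,y\text{ is $(\varepsilon,\delta)$-volatile for }g\,]\le C_1/\sqrt n .$$

These two estimates lead to the upper bound.

**Proposition 1.** *For all $k,d\ge2$, there is $C=C(k,d)$ such that*

$$m(n,k,d)\le C\,\frac{2^n}{n^{h+1/2}}\qquad\text{for all }n.$$

To see the idea, suppose $M$ is much larger than this. By Lemmas 1 and 4, an incentive $g_j$ is then typically almost constant along steps taken at distance $h$ or slightly more from an optimum. Lemma 1 says nothing about the first $h$ steps. However, a polynomial of low degree is determined by its values farther out, so $g_j$ must be almost constant along those steps too. Most members therefore remain content after $h$ steps, which Lemma 3 forbids.

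### 3.3 Implications for Systems of Equations

**Corollary 1.** *For all $d,h\ge1$, there is $C$ with the following property. Let $Z\subseteq X$ be the common zero set of any finite family of real polynomials of degree at most $d$. If distinct elements of $Z$ are at distance at least $2h+1$, then $|Z|\le C\,2^n/n^{h+1/2}$.*

Indeed, if the polynomials are $p_1,\dots,p_r$, then every point of $Z$ is $2h$-optimal for $-\sum_\ell p_\ell^2$, which has order at most $2d$. The bounds of Sárközy–Szemerédi and Halász for a linear equation thus have a counterpart for polynomial systems. The exponent depends only on the separation of the solutions. The construction in the next section shows that it is best possible.

## 4. Counting Local Optima: Pairwise Interactions

When $d=2$, incentives are affine. The upper bound then has an elementary proof with explicit constants, and a simple payoff matches it.

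**Proposition 2.** *For all $n\ge k\ge2$:*

1. *some payoff of order two has at least $\displaystyle\frac{3}{20(h+1)2^h}\cdot\frac{2^n}{n^{h+1/2}}$ profiles that are $k$-optimal;*
2. *every payoff of order at most two has at most $\displaystyle\frac{72\,h^{3/2}}{\sqrt n}\cdot\frac{2^n}{\binom nh}$ profiles that are $k$-optimal.*

Since $m(n,k,d)\ge m(n,k,2)$, Proposition 1 and part 1 together prove (1).

In part 1, the team tries to make a weighted sum of its actions hit a target. The weights are chosen so that no small group can change its actions without changing the sum. Weights of size $O(n^h)$ suffice, so the sum typically ranges over $O(n^{h+1/2})$ values, and some target is hit often.

The result describes what coordination achieves in the worst case. Moving from groups of size $2h$ to groups of size $2h+1$ changes the number of traps by at most a constant factor. Moving on to size $2h+2$ divides it by a factor of order $n$. Raising the order of interaction from two to any fixed $d$ affects only the constant.

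## 5. Conclusion

We have determined the order of the largest number of $k$-optimal profiles for every fixed group size $k\ge2$ and every fixed order of interaction $d\ge2$. The upper bound uses only individual incentives and the separation between optima, so it applies beyond common payoffs. We have not determined the leading constant in (1), or the behavior when $d$ grows with $n$.

## References

Bose, R. C., and S. Chowla. 1962. "Theorems in the Additive Theory of Numbers." *Commentarii Mathematici Helvetici* 37:141–147.

Erdős, P. 1945. "On a Lemma of Littlewood and Offord." *Bulletin of the American Mathematical Society* 51:898–902.

Gotsman, C., and N. Linial. 1994. "Spectral Properties of Threshold Functions." *Combinatorica* 14:35–50.

Halász, G. 1977. "Estimates for the Concentration Function of Combinatorial Number Theory and Probability." *Periodica Mathematica Hungarica* 8:197–211.

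Hastings, M. B. 2016. "Local Maxima and Improved Exact Algorithm for MAX-2-SAT." arXiv:1610.07100.

Kane, D. M. 2014. "The Correct Exponent for the Gotsman–Linial Conjecture." *Computational Complexity* 23:151–175.

MacWilliams, F. J., and N. J. A. Sloane. 1977. *The Theory of Error-Correcting Codes*. North-Holland.

OpenAI. 2026. Preprint on the average sensitivity of polynomial threshold functions. Cited from memory.

Pearce, J. P., R. T. Maheswaran, and M. Tambe. 2006. "Solution Sets for DCOPs and Graphical Games." In *Proceedings of AAMAS 2006*.

Sárközy, A., and E. Szemerédi. 1965. "Über ein Problem von Erdős und Moser." *Acta Arithmetica* 11:205–208.

Spink, H. 2013. "Local Maxima of Quadratic Boolean Functions." arXiv:1310.1570.

## A. Appendix

### A.1 A General Model with Individual Payoffs

Suppose each member $j$ has her own payoff $u_j$ of order at most $d$. Write $u_j=x_jg_j+r_j$ as before, so that $g_j$ has degree at most $d-1$ and does not depend on $x_j$. The strict Nash equilibria are the profiles with $x_jg_j(x)>0$ for every $j$. By Observation 1, the next result implies Proposition 1.

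**Proposition 1\*.** *For all $d\ge2$ and $h\ge1$, there is $C=C(d,h)$ with the following property. In any $n$-player binary-action game with payoffs of order at most $d$, every set $M$ of strict Nash equilibria at pairwise distance at least $2h+1$ has $|M|\le C\,2^n/n^{h+1/2}$.*

### A.2 Proof of Proposition 1

*Proof of Lemma 1.* Let $x\in M$ be at distance $t$ from $z$. There are $\binom th$ profiles at distance $h$ from $x$ and $t-h$ from $z$. Different $x$ give disjoint sets of such profiles, because the balls of radius $h$ around the elements of $M$ are disjoint. So there are at most $\binom n{t-h}/\binom th$ such $x$, and

$$\mu_t(z)\le\frac{\binom n{t-h}}{|M|\binom nt\binom th}=\frac1{|M|\binom{n-t+h}h}.\qquad\blacksquare$$

*Proof of Lemma 3.* For $i\ne j$, write $s_j=\alpha+x_i\beta$ and $s_i=\alpha'+x_j\beta'$, where $\alpha,\beta,\alpha',\beta'$ depend on neither $x_i$ nor $x_j$. Then $\mathbb E_X[\beta^2]=\operatorname{Inf}_i(s_j)$ and $\mathbb E_X[\beta'^2]=\operatorname{Inf}_j(s_i)$. Averaging over $x_i$ and $x_j$ gives

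$$\mathbb E_X[x_ix_js_is_j]=\mathbb E_X[\beta\beta']\le\tfrac12\operatorname{Inf}_i(s_j)+\tfrac12\operatorname{Inf}_j(s_i).$$

Sum over ordered pairs, and add the $n$ diagonal terms, each equal to one. $\blacksquare$

The following interpolation bound is used twice. A **subcube** is obtained from a profile by letting some of its coordinates vary freely.

**Claim 1.** *Let $g$ have degree at most $D$, and let $z$ be a vertex of a subcube $F$ of dimension $L$. If $|g|\le\eta$ at all points of $F$ within distance $D$ of $z$, then $|g|\le(2L+1)^D\eta$ on $F$.*

*Proof.* Identify each point of $F$ with the set $A$ of coordinates in which it differs from $z$. Then

$$g(A)=\sum_{B\subseteq A,\ |B|\le D}c_B,\qquad c_B=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}g(B').$$

Hence $|c_B|\le2^{|B|}\eta$, and $|g(A)|\le\eta\sum_{b\le D}\binom Lb2^b\le(2L+1)^D\eta$. $\blacksquare$

*Proof of Lemma 4.* Choose an integer $L>D$ with

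$$(1+\varepsilon)^{L-D}>(2L+1)^D.\tag{2}$$

We may assume $n\ge4L/\delta$, since smaller $n$ are covered by enlarging $C_1$.

Call $i$ **steep** at $y$ if one of $|g(y)|$ and $|g(y^i)|$ exceeds $1+\varepsilon$ times the other. Suppose $i$ is $\varepsilon$-rough at $y$ and $g(y)g(y^i)\ge0$. Then either $|g(y^i)|>(1+\varepsilon)|g(y)|$, or $|g(y^i)|<(1-\varepsilon)|g(y)|\le|g(y)|/(1+\varepsilon)$. In both cases $i$ is steep.

A volatile profile therefore has at least $\delta n/2$ coordinates with $g(y)g(y^i)<0$, or at least $\delta n/2$ steep coordinates. By Lemma 2 and Markov's inequality, the first event has probability at most $12D/(\delta\sqrt n)$. Let $Y$ be the second event.

Draw $y$ uniformly from $X$. Independently, draw a uniformly random sequence $i_1,\dots,i_L$ of distinct coordinates. Let $F$ be the subcube through $y$ in these directions. Since $\delta n/2-L\ge\delta n/4$,

$$\mathbb P[i_1,\dots,i_L\text{ are all steep at }y]\ge(\delta/4)^L\,\mathbb P_X[Y].\tag{3}$$

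For $i\in[n]$ and $\sigma\in\{-1,1\}$, let $g_{i,\sigma}$ be $g$ with coordinate $i$ set to $\sigma$, and put

$$T_{i,\sigma}:=\operatorname{sgn}\big(g_{i,\sigma}^2-(1+\varepsilon)^2g_{i,-\sigma}^2\big).$$

This function does not depend on coordinate $i$, and $I(T_{i,\sigma})\le12D\sqrt n$ by Lemma 2. Coordinate $i$ is steep at $y$ exactly when $T_{i,\sigma}(y)=1$ for some $\sigma$.

We show that, on the event in (3), one of the $2L$ functions $T_{i_a,\sigma}$ is nonconstant on $F$. Otherwise, for each $a$ there is $\sigma_a$ with $T_{i_a,\sigma_a}=1$ throughout $F$. Let $z\in F$ have $z_{i_a}=\sigma_a$ for all $a$. Along every edge of $F$, the value of $|g|$ at the endpoint nearer to $z$ exceeds $1+\varepsilon$ times its value at the other endpoint. Hence $g(z)\ne0$. Moreover, $|g|\le(1+\varepsilon)^{-(L-D)}|g(z)|$ at all points of $F$ within distance $D$ of the vertex opposite to $z$. Claim 1 and (2) now give $|g(z)|<|g(z)|$, a contradiction.

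If $T_{i_a,\sigma}$ is nonconstant on $F$, it changes along an edge in some direction $i_b$ with $b\ne a$. Fix $a$, $b$, $\sigma$, and a set $A\subseteq[L]$. Given the sequence of coordinates, the profile obtained from $y$ by reversing $\{i_c:c\in A\}$ is uniform. So the probability of a change along the edge leaving that profile in direction $i_b$ is

$$\mathbb E\big[\operatorname{Inf}_{i_b}(T_{i_a,\sigma})\big]\le\frac{12D\sqrt n}{n-1}\le\frac{24D}{\sqrt n}.$$

There are at most $2L^22^L$ choices of $(a,b,\sigma,A)$. With (3), this gives

$$\mathbb P_X[Y]\le48DL^2(8/\delta)^L/\sqrt n.\qquad\blacksquare$$

*Proof of Proposition 1\*.* Let $D:=d-1$ and $K:=h+D$. We may assume that $M$ is nonempty and $n\ge8K$. Set $\delta:=1/(32K2^K)$, and choose $\varepsilon\in(0,\frac12]$ with

$$\big((1+2\varepsilon)^D-1\big)(2K+1)^D\le\tfrac12.\tag{4}$$

Let $C_1$ be given by Lemma 4, and define

$$\rho:=2^{-n}|M|\binom{n-D}{h}.$$

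It suffices to bound $\rho\sqrt n$ by a constant depending only on $d$ and $h$. We may therefore assume

$$\rho\sqrt n\ge16K2^KC_1.\tag{5}$$

By Lemma 1,

$$\mu_t(z)\le\frac{2^{-n}}{\rho}\qquad\text{for all }z\in X\text{ and }h\le t\le K.\tag{6}$$

Draw $x$ uniformly from $M$. Independently, draw a uniformly random sequence $i_1,\dots,i_K$ of distinct coordinates. For $A\subseteq[K]$, let $x(A)$ be $x$ with the coordinates $\{i_a:a\in A\}$ reversed. It has distribution $\mu_{|A|}$. Put $y:=x(\{1,\dots,h\})$.

Fix a member $j$. Let $G_j$ be the event that

$$|g_j(x(A\cup\{a\}))-g_j(x(A))|\le\varepsilon|g_j(x(A))|\tag{7}$$

for every $A\subseteq[K]$ with $|A|\ge h$ and every $a\in[K]\setminus A$.

First, we show that $G_j$ is likely. Fix such a pair $(A,a)$. By Lemma 4 and (6), the profile $x(A)$ is $(\varepsilon,\delta)$-volatile for $g_j$ with probability at most $C_1/(\rho\sqrt n)$. Given $x$ and $(i_b)_{b\in A}$, the coordinate $i_a$ is uniform on a set of size at least $n/2$. So if $x(A)$ is not volatile, (7) fails with conditional probability at most $2\delta$. There are at most $K2^K$ pairs, and (5) gives

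$$\mathbb P[G_j\text{ fails}]\le K2^K\left(2\delta+\frac{C_1}{\rho\sqrt n}\right)\le\frac18.$$

Next, we show that $G_j$ implies $s_j(y)=x_j$. Let $v:=g_j(x([K]))$. Since $\varepsilon\le\frac12$, the right side of (7) is at most $2\varepsilon|g_j(x(A\cup\{a\}))|$. Descending from $[K]$ in at most $D$ steps, we obtain

$$|g_j(x(A))-v|\le\big((1+2\varepsilon)^D-1\big)|v|\qquad\text{whenever }|A|\ge h.$$

These are exactly the points of the subcube $\{x(A):A\subseteq[K]\}$ within distance $D$ of $x([K])$. Apply Claim 1 to $g_j-v$. By (4), $|g_j-v|\le|v|/2$ on the whole subcube, including at $x$ and $y$. Since $g_j(x)\ne0$, we have $v\ne0$. Thus $g_j(x)$ and $g_j(y)$ both have the sign of $v$, and $s_j(y)=s_j(x)=x_j$.

Finally, $y_j\ne x_j$ with probability $h/n\le\frac18$. Hence $y_js_j(y)=1$ with probability at least $\frac34$. Summing over $j$ gives $\mathbb E[\Phi(y)]\ge n/2$. By (6) and Lemmas 2 and 3,

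$$\frac{n^2}{4}\le\mathbb E[\Phi(y)^2]\le\frac{\mathbb E_X[\Phi^2]}{\rho}\le\frac{7Dn^{3/2}}{\rho}.$$

Therefore $\rho\sqrt n\le28D$. $\blacksquare$

### A.3 Proof of Proposition 2

*Part 1.* Choose a prime $p$ with $n\le p\le2n$, and let $B:=p^h$. Bose and Chowla (1962) show that there are $p$ integers in $[1,B]$ such that different multisets of $h$ of them have different sums. (For $h=1$, take $1,\dots,p$.) Let $b_1,\dots,b_n$ be $n$ of these integers. By padding with a fixed element, the same property holds for multisets of any common size $r\le h$. Set $a_i:=hB+b_i$.

Let $P,P'\subseteq[n]$ be disjoint, with $1\le|P|+|P'|\le2h+1$ and $|P|\ge|P'|$. Then $|P'|\le h$. If $|P|=|P'|$, the sums of the $a_i$ over $P$ and over $P'$ differ, by the choice of the $b_i$. If $|P|>|P'|$, then

$$\sum_{i\in P}a_i-\sum_{i\in P'}a_i\ge hB+|P|-|P'|B>0.$$

So reversing between $1$ and $2h+1$ coordinates always changes $S(x):=\sum_ia_ix_i$.

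Under the uniform distribution, $S$ has mean zero and a standard deviation $\sigma$ with $1\le\sigma\le(h+1)(2n)^h\sqrt n$. By Chebyshev's inequality, at least three quarters of all profiles have $|S|\le2\sigma$. There are at most $5\sigma$ integers in this range. Some integer $t$ is therefore attained by at least $3\cdot2^n/(20\sigma)$ profiles. Since $k\le2h+1$, each of them is $k$-optimal for $u=-(S-t)^2$.

*Part 2.* Let $M$ be the set of $k$-optima, and put $\rho:=2^{-n}|M|\binom nh$. Assume, for a contradiction, that $\rho>72h^{3/2}/\sqrt n$. The spheres of radius $h$ around the optima are disjoint, so $\rho\le1$, and hence $n\ge8h$. Draw $x$ uniformly from $M$, and obtain $y$ by reversing $h$ random distinct coordinates. By Lemma 1, $y$ takes each value with probability at most $2^{-n}/\rho$.

Fix $j$, and write $g_j(z)=c_0+\sum_{\ell=1}^nc_\ell z_\ell$. Let $r:=\lceil n/(8h)\rceil$, and let $\tau$ be the $r$-th largest of $|c_1|,\dots,|c_n|$. If $y_js_j(y)=-1$, then one of the following holds:

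- Coordinate $j$ was reversed. This has probability $h/n\le\frac18$.
- Some coordinate $\ell$ with $|c_\ell|>\tau$ was reversed. This has probability at most $h(r-1)/n\le\frac18$.
- Neither of these holds, and $s_j(y)\ne s_j(x)$. Then $\tau>0$ and $|g_j(y)|\le|g_j(y)-g_j(x)|\le2h\tau$.

Erdős (1945) shows that a sum of $r$ independently and uniformly signed terms, each of absolute value at least $\tau>0$, lies in a given half-open interval of length $2\tau$ with probability at most $2^{-r}\binom r{\lfloor r/2\rfloor}\le r^{-1/2}$. Conditioning on the other coordinates gives

$$\mathbb P_X[\,|g_j|\le2h\tau\,]\le\frac{2h+1}{\sqrt r}\le\frac{9h^{3/2}}{\sqrt n}.$$

So the third event has probability at most $9h^{3/2}/(\rho\sqrt n)\le\frac18$. It follows that $\mathbb E[\Phi(y)]\ge n/4$.

Each $s_j$ is monotone, in one direction or the other, in each coordinate. Hence $\operatorname{Inf}_\ell(s_j)=|\mathbb E_X[x_\ell s_j]|$, and the Cauchy–Schwarz and Bessel inequalities give $I(s_j)\le\sqrt n$. Lemma 3 now yields $n^2/16\le2n^{3/2}/\rho$. Thus $\rho\le32/\sqrt n$, a contradiction. $\blacksquare$

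## B. Appendix: Proof of Lemma 2

This is the argument credited in Section 1. Since $I\le n$ always, we may assume $1\le D\le\sqrt n$. Subtracting a small positive constant from $g$, we may also assume that $g$ has no zeros on $X$. Let $s:=\operatorname{sgn}g$ and $N:=2^n$.

Give $\mathbb R^X$ its standard inner product. For $0\le r\le n$, let

$$V_r:=\{|g|^{1/2}p:\deg p\le r\},$$

and let $V_{-1}:=\{0\}$. Let $\Pi_r$ be the orthogonal projection onto $V_r\cap V_{r-1}^\perp$, which has dimension $\binom nr$. Define the symmetric matrix

$$A:=\sum_r\left(r-\tfrac n2\right)\Pi_r.$$

Let $S_0$, $S_1$, and $S_2$ be the sums of $A_{xy}^2$ over ordered pairs $(x,y)$ at distance $0$, $1$, and at least $2$, respectively. Then $S_0+S_1+S_2=\operatorname{tr}A^2=nN/4$.

**Claim 2.** *We have $A_{xy}^2\le\frac14$ for $x\ne y$, and $nN/4-S_1\le2S_0$.*

*Proof.* Fix $i$, and let $R$ be multiplication by $x_i$. It is symmetric and maps $V_r$ into $V_{r+1}$, so $\Pi_{r'}R\Pi_r=0$ when $|r-r'|>1$. Let $U:=\sum_r\mathbf i^{\,r}\Pi_r$, where $\mathbf i^2=-1$. Comparing blocks gives

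$$AR-RA=\frac{URU^*-U^*RU}{2\mathbf i}.$$

Since $U$ and $R$ are unitary, this matrix has operator norm at most one. Its $(x,y)$ entry is $A_{xy}(y_i-x_i)$. Hence, for every $x$,

$$\sum_{y:\,y_i\ne x_i}A_{xy}^2\le\tfrac14.$$

This proves the first assertion. Summing over $i$ and $x$ gives $S_1+2S_2\le nN/4$, so $S_2\le S_0$. Therefore $nN/4-S_1=S_0+S_2\le2S_0$. $\blacksquare$

Let $H$ be multiplication by $s(x)\prod_ix_i$, and write $\|\cdot\|_F$ for the Frobenius norm.

**Claim 3.** *We have $\|AH+HA\|_F^2\le3DN\sqrt n$.*

*Proof.* If $\deg p+\deg p'+D<n$, then

$$\big\langle H|g|^{1/2}p,\ |g|^{1/2}p'\big\rangle=\sum_{x\in X}g(x)p(x)p'(x)\prod_ix_i=0.$$

So $\Pi_{r'}H\Pi_r=0$ when $r+r'<n-D$. Since $H$ is orthogonal, the numbers $\|\Pi_{r'}H\Pi_r\|_F^2/N$ form a probability distribution on pairs $(r,r')$, and both marginals are binomial with parameters $(n,\frac12)$. Put $a:=r-n/2$ and $b:=r'-n/2$. Under this distribution, $a+D\ge-b$ and

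$$\|AH+HA\|_F^2=N\,\mathbb E[(a+b)^2].$$

Let $\psi(t):=t|t|$. For $t\ge t'$, we have $(t-t')^2\le2(\psi(t)-\psi(t'))$. Also, $-b$ has the same distribution as $a$, and $\mathbb E|a|\le\sqrt n/2$. Therefore

$$\mathbb E[(a+b+D)^2]\le2\,\mathbb E[\psi(a+D)-\psi(a)]\le4D\,\mathbb E|a|+2D^2\le2D\sqrt n+2D^2.$$

As $\mathbb E[a+b]=0$, it follows that $\mathbb E[(a+b)^2]\le2D\sqrt n+D^2\le3D\sqrt n$. $\blacksquare$

*Proof of Lemma 2.* Let $E$ be the set of ordered pairs $(x,y)$ at distance one with $s(x)\ne s(y)$, so that $|E|=N\,I(s)$. Let $S_E:=\sum_{(x,y)\in E}A_{xy}^2$. The $(x,y)$ entry of $AH+HA$ is $A_{xy}(H_{xx}+H_{yy})$, and $H_{xx}=H_{yy}$ for $(x,y)\in E$. Claim 3 therefore gives

$$4(S_0+S_E)\le3DN\sqrt n.$$

By Claim 2, the numbers $\frac14-A_{xy}^2$, taken over all ordered pairs at distance one, are nonnegative and sum to at most $2S_0$. Hence

$$\frac{N\,I(s)}4\le S_E+2S_0\le\frac32DN\sqrt n,$$

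which gives $I(s)\le6D\sqrt n$. $\blacksquare$
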